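\documentclass[preprint,aps,prb]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The Galton Board is Multifractal --- a Proof for Weak Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations dating from 1987 indicate that the steady state of the thermostated Galton Board is {\em multifractal}. Rigorous work has established that its information dimension lies below the equilibrium value of two. I prove multifractality itself, for any finite-horizon board and every sufficiently weak field $E>0$. The R\'enyi dimensions $D_q$ exist, are analytic, and decrease strictly with $q$, over a range of orders $q$ proportional to $1/E$. Their Legendre transform gives the Hausdorff dimensions of the sets of constant local dimension. Time reversibility imposes an exact symmetry on this spectrum. To leading order the dimension loss $2-D_q$ is $qE^2$ times the ratio of the diffusion coefficient to the Lyapunov exponent.
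\end{abstract}

\maketitle

\section{Introduction}

Simulation can run decades ahead of proof. Nonequilibrium phase-space distributions are a good example. In his account of fifty years of simulation Hoover\cite{hoover} singles out their reduced dimensionality as the key to irreversibility. His illustration is the ``Galton Board'', in which a particle falls at constant speed through a periodic array of hard disks. He describes the distribution of its collisions as multifractal.

A {\em fractal} distribution needs only one noninteger dimension. A {\em multifractal} one has a continuum of local scaling exponents, each found on a set with its own dimension. My aim is to prove this stronger property for the Galton Board and to determine the dimensions. I begin with the earlier work and the statement of the result. The proof follows, and I end with what remains open.

\section{Simulations and Theorems, 1987--2022}

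Moran, Hoover, and Bestiale\cite{moran} found the fractal distributions numerically, and Hoover and Moran\cite{hm} estimated their singularity spectra. Chernov, Eyink, Lebowitz, and Sinai\cite{cels} supplied the first theorems. For weak fields they constructed the steady state and showed that its information dimension falls below two by an amount of order $E^2$. Chernov\cite{ch1,ch2}, and later Chernov, Zhang, and Zhang\cite{czz}, developed the statistical theory for general weak forces.

Demers, Rey-Bellet, and Zhang\cite{drz} proved that the generating function of the entropy production is analytic and has the Gallavotti--Cohen symmetry\cite{gc}. Their function is the $a=0$ slice of the pressure $P(a,b)$ used below. Baladi and Demers\cite{bd} treated the slice $b=0$ at zero field. M\"ulken and van Beijeren\cite{mvb} computed pressures for a dilute {\em random} board by assuming uncorrelated collisions.

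The multifractal formalism of Halsey and coworkers\cite{halsey} is a theorem for {\em smooth} uniformly hyperbolic surface maps\cite{pw}. That theorem does not apply here. Grazing collisions make the map discontinuous and its derivative unbounded, and a small box can be cut to pieces long before it grows to unit size. To my knowledge no $D_q$ with $q\ne0,1$ has been shown to exist for this model, nor has any proof of its multifractality been given.

\section{The Board and its Dimensions}

The scatterers form a periodic planar array. They are disjoint and have $C^3$ boundaries of positive curvature. Every sufficiently long straight segment enters one of them (``finite horizon''). A triangular array of disks above three-fourths of close packing qualifies. Between elastic collisions the complex position $z$ and the velocity angle $\vartheta$ obey
$$\dot z=e^{i\vartheta},\qquad \dot\vartheta=-E\sin\vartheta .$$
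A collision is a point $x=(r,\varphi)$ of a finite union of cylinders $M$. Here $r$ is arclength on the scatterer and $|\varphi|\le\pi/2$ is the angle of reflection. Let $T$ be the collision map and $\nu\propto\cos\varphi\,dr\,d\varphi$ the equilibrium probability. Let $\Delta_n(x)$ be the displacement along the field during $n$ flights, and put $J_n(x)=\|D_xT^n\|$. The flow has divergence $-E\cos\vartheta$, so that
\begin{equation}
d\nu(T^nx)=e^{-E\Delta_n(x)}\,d\nu(x).\label{jac}
\end{equation}
The reversal $\iota(r,\varphi)=(r,-\varphi)$ satisfies $\iota T\iota=T^{-1}$. The steady state $\mu$ is the weak limit of $T^n_*\nu$\cite{cels,ch1}.

I measure dimensions in the coordinates $(r,\sin\varphi)$ of Hoover's plot, where $\nu$ is uniform. A {\em $\delta$-box} is a coordinate rectangle with sides between $\delta$ and $2\delta$. The {\em local dimension} at $x$ is $\lim_{\delta\to0}\ln\mu(B)/\ln\delta$, with the box $B$ centered at $x$. Let $f(\alpha)$ be the Hausdorff dimension of the set where this limit exists and equals $\alpha$. At zero field put
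$$\lambda=\lim\frac1n\int\ln J_n\,d\nu,\qquad \sigma^2=\lim\frac1n\int\Delta_n^2\,d\nu .$$
Both are positive\cite{bsc,cm}. The symbol $\asymp$ means equality within constant factors.

\medskip\noindent{\bf Theorem.} {\em There are positive constants $E_0,b_0,c,C$, depending only on the scatterers, for which the following holds whenever $0<E\le E_0$ and $|q|\le b_0/E$.

{\rm[1]} The limit
$$P(a,b)=\lim_{n\to\infty}\frac1n\ln\int J_n^{-a}e^{-b\Delta_n}\,d\nu$$
exists for small $(a,b)$, and $P(a,b)=0$ has a unique small root $a(b)$. For any partition of $M$ into $\delta$-boxes,
$$\sum_B\mu(B)^q\asymp\delta^{\tau(q)},\qquad \tau(q)=2(q-1)-a(qE),$$
with constants that may depend on $q$. The function $\tau$ is real analytic, with $\tau''<0$. The R\'enyi dimensions $D_q=\tau(q)/(q-1)$, with $D_1=\tau'(1)$, decrease strictly in $q$.

{\rm[2]} For $\alpha=\tau'(q)$ one has $f(\alpha)=q\alpha-\tau(q)$. These values of $\alpha$ cover $[2-cE,2+cE]$. No point has a local dimension outside $[2-CE,2+CE]$.

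{\rm[3]} Whenever both arguments of $f$ are among these values,
$$f(1+\zeta)-1=\zeta\,\big[f(1+1/\zeta)-1\big].$$

{\rm[4]} Throughout the range of $q$,
$$2-D_q=q\,(2-D_1)\,\big[1+O\big((1+q^2)E^2\big)\big].$$
For each fixed real $q$, as $E\to0$,
$$D_q=2-q\,\frac{\sigma^2}{2\lambda}\,E^2+o(E^2).$$}

The ratio $\sigma^2/2\lambda$ is the equilibrium diffusion coefficient divided by the Lyapunov exponent per unit time. The case $q=1$ of the last formula is the result of Reference \onlinecite{cels}.

\section{Cells, Curves, and Stretching}

Wojtkowski\cite{woj} noticed that the conformal map $z\mapsto e^{Ez}/E$ straightens the flights. For weak fields it leaves the scatterers convex, so the local geometry is that of an ordinary dispersing billiard. I use six standard facts. They are in Chapters 4, 5, and 7 of Reference \onlinecite{cm} for zero field, and in References \onlinecite{ch1,ch2,czz} for weak fields. All constants, including $\Lambda>1$ and $\theta<1$, are {\em independent of $E$}. I increase $\theta$ a finite number of times without comment.

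Cut $M$ into the usual {\em strips}, along $|\varphi|=\pi/2-k^{-2}$ for $k\ge k_0$. An {\em $n$-cell} is a connected component of the set where $T,\dots,T^n$ are continuous and $Tx,\dots,T^nx$ avoid the strip boundaries. A {\em curve} $W$ is a homogeneous unstable curve. It lies in one strip, has slope $d\varphi/dr$ between two fixed positive bounds, and has bounded curvature. Its length obeys $|W|\le C\cos\varphi$, and $\ell_W$ denotes arclength on it.

The $n$-cells cut $W$ into {\em $n$-pieces}, whose images $V$ under $T^n$ are again curves. Sums over $V$ run over these images, and $J_V$ is the value of $J_n$ at some point of the piece. Let $d_n(x)$ be the distance along $V$ from $T^nx$ to the nearer end. Let $s(x,y)$ be the largest $n$ for which $x$ and $y$ share an $n$-piece.

\medskip\noindent{\bf Fact 1.} The entries of $-\cos\varphi(Tx)\,D_xT$ lie in $[1/C,C]$. For a given pair of scatterers these entries, and $\Delta_1$, are Lipschitz functions of $(x,Tx)$. Every vector in the positive quadrant is stretched by a factor $\asymp J_n\ge c\Lambda^n$, and $J_{n+j}\asymp J_n\,(J_j\circ T^n)$.

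\noindent{\bf Fact 2.} Cells are bounded by decreasing arcs, each of which continues monotonically within the singular set up to $\partial M$. Consequently, with $r$ lifted to the real line, a cell containing the ends of an increasing segment contains the whole coordinate rectangle they span. The image of an $n$-cell under $T^n$ has the same property for decreasing segments.

\noindent{\bf Fact 3.} On an $n$-piece, the logarithm of the stretching factor of $T^n$ along $W$ differs at $x$ and $y$ by at most $C\,{\rm dist}(T^nx,T^ny)^{1/3}$.

\noindent{\bf Fact 4} (growth lemma). $\sum_VJ_V^{-1}\le C(\theta^n+|W|)$. For $n=1$ there are boundedly many images in each strip, so that $\sum_VJ_V^{-2/3}\le C$. Each of these images has length at most $C|W|^{1/2}$.

\noindent{\bf Fact 5.} Suppose $x$ is at least $\rho$ from $\partial M$, and each $T^kx$ is at least $\rho\Lambda^{-k}$ from the boundary of its 1-cell. Then a stable manifold extends a distance $c\rho$ on both sides of $x$. It is uniformly transverse to curves, lies in every cell containing $x$, and shrinks under $T^n$ by a factor at most $C\Lambda^{-n}$. Sliding along stable manifolds from $W$ to $W'$ defines a continuous, monotone, absolutely continuous map $h$. Its Jacobian is the limiting ratio of the stretching factors of $T^n$ along $W$ at $x$ and along $W'$ at $hx$.

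\noindent{\bf Fact 6} (coupling lemma). Fix $j$ and $Z$. Let $G,G'$ be mixtures of uniform probabilities on curves, each with mean inverse length at most $Z$. The distributions of $T^n_*G$ and $T^n_*G'$ over the $j$-cells approach each other in total variation, uniformly in $G$, $G'$, and $E$.

\medskip
Two consequences are needed. First, if $Q$ is an $n$-cell, then
\begin{equation}
{\rm diam}\,T^kQ\le C\Lambda^{-\min(k,n-k)}.\label{diam}
\end{equation}
To see this, join two points of $T^kQ$ by a segment. By Fact 2 it is stretched without being cut, either by $T^{n-k}$ or by $T^{-k}$, and its image has bounded length. Within a strip $\ln\cos\varphi$ is uniformly $\frac13$-H\"older. Thus (\ref{diam}) and Fact 1 show that $\ln J_n$ and $\Delta_n$ have bounded oscillation on each $n$-cell.

Second, iterating Fact 4 gives $\sum_V J_V^{-2/3}\le C^n$. H\"older's inequality then gives
\begin{equation}
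\sum_VJ_V^{\beta-1}\le Ce^{C\beta n}(\theta^n+|W|)^{1-3\beta},\qquad 0\le\beta\le\tfrac13 .\label{interp}
\end{equation}

\section{An Analytic Pressure}

The first task is to control $P(a,b)$ in a neighborhood of the origin that does not shrink with $E$. I begin by making the weights depend on the future alone. Let $\mathcal F$ be the $\sigma$-algebra generated by all the cells. For a function on $W$ put
$$\|F\|_W=\sup|F|+\sup_{x\ne y}\theta^{-s(x,y)}|F(x)-F(y)| .$$
Write $S_nF=\sum_{k<n}F\circ T^k$.

\medskip\noindent{\bf Lemma 1.} {\em There are $\mathcal F$-measurable functions $\psi,\chi$, with oscillation at most $C\theta^n$ on every $n$-cell, $n\ge1$, such that
$$|S_n\psi-\ln J_n|+|S_n\chi-\Delta_n|\le C .$$
There are also functions $u_W$, with $\|u_W\|_W\le C$, such that the sliding maps $h$ preserve the measures $m_W=e^{u_W}\ell_W$.}

\medskip\noindent{\em Proof.} Put $g_k=\ln(J_{k+1}/J_k)$. Let $g_k^W(x)$ be the logarithm of the stretching of $T$ along $T^kW$ at $T^kx$. The positive matrices of Fact 1 contract directions in the positive quadrant uniformly, in Hilbert's metric. Up to $O(\theta^k)$, therefore, the three quantities $g_k$, $g_{k-1}\circ T$, and $g_k^W$ are equal and are determined by collisions $k/2$ through $k+1$. By (\ref{diam}), $g_k$ oscillates by $O(\theta^k)$ on each $(2k+1)$-cell. Let $\bar g_k$ be its value at a chosen point of that cell, and set
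$$\psi=\bar g_0+\sum_{k\ge1}(\bar g_k-\bar g_{k-1}\circ T),\qquad u_W=\sum_{k\ge0}(g_k^W-\bar g_k).$$
The summands are $O(\theta^k)$, and the $k$th term of $\psi$ is constant on $(2k+1)$-cells. This gives the oscillation bound. Splitting the series for $u_W$ at $k=s(x,y)/2$ and using Fact 3 bounds $\|u_W\|_W$.

Telescoping gives $g_0^W-\psi=u_W-u_{TW}\circ T$, whence $S_n\psi=\ln J_n+O(1)$. The points $x$ and $hx$ have the same $\bar g_k$. By Fact 5 the Jacobian of $h$ is then $\exp[u_W(x)-u_{W'}(hx)]$, as required. The same construction with $g_k=g_k^W=\Delta_1\circ T^k$ gives $\chi$. $\square$

\medskip
For the rest of this section measures are restricted to $\mathcal F$. Fix $0<\gamma\le1/5$, so small that $e^{C\gamma}<\Lambda^{2/5}$ for the constant in the exponent of (\ref{interp}). Consider complex measures that are sums or integrals of {\em atoms} $F\ell_W$. Give an atom the cost $\|F\|_W|W|^{1-\gamma}$, and let $\|m\|$ be the infimum of the total cost of representing $m$. This norm dominates a multiple of the total variation, and absolutely convergent series converge. We thus have a Banach space. On it define
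$$L_{a,b}\,m=T_*\big(e^{-a\psi-b\chi}m\big),\qquad L=L_{0,0}.$$
The total mass of $L^n_{a,b}m$ is $\int w_n\,dm$, where
$$w_n=e^{-aS_n\psi-bS_n\chi},$$
and $w_n\asymp J_n^{-a}e^{-b\Delta_n}$ for real parameters.

By Fact 3, $L^n$ turns an atom into atoms on the images $V$, with densities of norm at most $C\|F\|_W/J_V$. Since $\sum_V|V|/J_V\asymp|W|$, H\"older's inequality and Fact 4 give
\begin{equation}
\|L^n(F\ell_W)\|\le C\|F\|_W\sum_V\frac{|V|^{1-\gamma}}{J_V}\le C\|F\|_W|W|^{1-\gamma}(\theta^n+|W|)^\gamma.\label{ly}
\end{equation}
In particular $\|L^n\|\le C$. For one step of $L_{a,b}$ each term gains a factor at most $CJ_V^{|a|}$. The last factor in (\ref{ly}) then becomes $(\sum_V J_V^{-1+|a|/\gamma})^\gamma$, which is bounded for $|a|\le\gamma/3$. Hence $L_{a,b}$ is analytic and uniformly bounded on a fixed complex neighborhood of the origin.

\medskip\noindent{\bf Lemma 2.} {\em If $W,W'$ are graphs over the same $r$-interval, at vertical distance at most $\epsilon$, then $\|m_W-m_{W'}\|\le C\epsilon^{1/5}$.}

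\medskip\noindent{\em Proof.} We may take $\epsilon$ small. Let $W_*$ be the compact set of $x\in W$ with $d_n(x)\ge\epsilon^{1/4}\Lambda^{-n/2}$ for every $n\ge0$. For such $x$, Fact 4 shows that the 1-piece through $T^kx$ extends at least $c\,d_{k+1}^2\ge c\epsilon^{1/2}\Lambda^{-k}$ on both sides. By Fact 2 a square of comparable size about $T^kx$ lies in a 1-cell. By Fact 5 the stable manifold of $x$ reaches $W'$, within a distance $C\epsilon$. Lemma 1 now shows that $m_W$ on $W_*$ and $m_{W'}$ on $hW_*$ agree on $\mathcal F$. Only the gaps remain.

The gaps $I$ of $W_*$ are unions of preimages of end segments of the images $V$. The function $t^{1-\gamma}$ is subadditive, so (\ref{interp}) gives
$$\sum_I|I|^{1-\gamma}\le C\sum_{n\ge0}\big(\epsilon^{1/4}\Lambda^{-n/2}\big)^{1-\gamma}\sum_VJ_V^{\gamma-1}\le C\epsilon^{1/5}.$$
It suffices to show that each corresponding gap $I'\subset W'$ has $|I'|\le C|I|$. This is clear for the end gaps, and when $W_*$ is empty.

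For an interior gap let $n$ be the first time at which its ends lie in different $n$-pieces. Then $T^nI$ contains an arc of length $\epsilon^{1/4}\Lambda^{-n/2}$, so $|T^{n-1}I|\ge c\epsilon^{1/2}\Lambda^{-n}$. By Fact 2, $I'$ lies in the same $(n-1)$-cell as $I$. The ends of $T^{n-1}I'$ are within $C\epsilon\Lambda^{-n}$ of those of $T^{n-1}I$. Hence $|T^{n-1}I'|\le C|T^{n-1}I|$. As $J_{n-1}$ varies by a bounded factor on the cell, $|I'|\le C|I|$. $\square$

\medskip\noindent{\bf Lemma 3.} {\em There is an $\eta>0$, independent of $E$, such that for complex $|a|,|b|\le\eta$
$$\int w_n\,dm=e^{nP(a,b)}\big[H(m)+O(\theta^n\|m\|)\big].$$
Here $P$ and the linear functional $H$ are analytic in $(a,b)$, and
$$|P|\le C(|a|+|b|),\qquad |H(m)-m(M)|\le C(|a|+|b|)\|m\| .$$}

\noindent{\em Proof.} A {\em family} is a probability $G$ given as a mixture of positive atoms. Let $Z(G)$ be the mean inverse length of its curves. Call $G$ {\em $K$-regular} if $Z(G)\le K$ and its log-densities vary by at most $K\theta^{s(x,y)}$. By Facts 3 and 4 there is a $K_0$ such that every $K$-regular family becomes $K_0$-regular, or {\em proper}, from some time $n(K)$ on. Proper families have bounded norm.

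I claim that there is a $c_1>0$ with the following property. For each $\epsilon>0$ there is an $N$ such that any two proper families satisfy
\begin{equation}
L^N(G-G')=(1-c_1)(G_1-G_1')+e,\qquad \|e\|\le\epsilon,\label{doeblin}
\end{equation}
with $G_1,G_1'$ proper.

Each of $G,G'$ dominates $c_0=e^{-K_0}$ times a family with uniform densities. Given $j$, Fact 6 couples these uniform families at a late time so that, with probability $9/10$, the two points share a $2j$-cell. Iterate $j$ more times. The points are now within $C\Lambda^{-j}$ of each other, by (\ref{diam}). The curves carrying them lie in the image of a single $j$-cell. By Fact 2 the vertical distance between these curves is at most $C\Lambda^{-j}$.

Cut all curves along vertical lines about $\delta_1$ apart, and call an arc {\em full} if it joins two neighboring lines. The probability of not lying on a full arc is $O(\delta_1)$. The probability of lying on one within $C\Lambda^{-j}$ of a line is $O(\Lambda^{-j}/\delta_1)$. Fix $\delta_1$ small and take $j$ large. We obtain a measure $\xi$, of mass $c_0/2$, on pairs $(W,W')$ of full arcs over a common interval. Its marginals are dominated by the weights of these arcs in the images of $G$ and $G'$.

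Let $\hat m_W$ be $m_W$ normalized. The normalized density on each arc is at least $2c_2$ times that of $\hat m_W$, for a fixed $c_2>0$. Subtract $c_2\int\hat m_W\,d\xi$ from the first image and $c_2\int\hat m_{W'}\,d\xi$ from the second. By Lemma 2 the difference of these two terms tends to zero in norm as $j\to\infty$. The remainders keep at least half of each density. After normalization they are $K$-regular, with $K$ independent of $j$, and $n(K)$ further steps make them proper. This proves (\ref{doeblin}) with $c_1=c_0c_2/2$.

Iteration gives $\|L^n(G-G')\|\le C(1-c_1)^k+C\epsilon/c_1$ for $n\ge kN$. Thus $L^nG$ is a Cauchy sequence, with a limit $\mu_0$ common to all proper $G$, and the convergence is uniform.

Any atom is a combination of four positive atoms with densities between $\|F\|_W$ and $3\|F\|_W$. If $|W|\ge\theta^n$, their normalized $n$th images are $C$-regular, so that further images converge uniformly to $\mu_0$. If $|W|<\theta^n$, both the mass of the atom and the norms of its images from time $n$ on are at most $C\theta^{\gamma n}$ times its cost, by (\ref{ly}). Hence $L^n$ converges in operator norm, uniformly in $E$, to the projection $m\mapsto m(M)\mu_0$.

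The eigenvalue 1 is therefore simple and separated from the rest of the spectrum, with uniform resolvent bounds. Analytic perturbation theory\cite{kato} completes the proof. $\square$

\medskip
Foliate $M$ by parallel segments of a fixed admissible slope, cut at the strip boundaries. This makes $\nu$ a $C$-regular family, because $\sum k^{-2}$ converges. After $\eta$ is reduced, $H\asymp1$ on proper families and on $\nu$, for real parameters. So $P$ is the limit in the Theorem. By (\ref{jac}),
$$P(0,0)=P(0,E)=0 .$$
Since $\partial_aP(0,0)\le-\ln\Lambda$, the implicit function theorem gives a root $a(b)$. It is analytic and bounded on a fixed complex disk, and $a(0)=a(E)=0$.

For real parameters $P$ differs from $n^{-1}\ln\int J_n^{-a}e^{-b\Delta_n}d\nu$ by at most $C/n$, uniformly in $E$. At fixed $n$ this integral is continuous at $E=0$, because its integrand converges almost everywhere and is bounded in $L^2$. Hence $P$ converges to its zero-field value as $E\to0$. By Vitali's theorem so do its derivatives.

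At zero field and $a=b=0$, differentiating Lemma 3 gives $\partial_aP=-\lambda$, $\partial_bP=0$, and $\partial_b^2P=\sigma^2$. Thus $a''(0)=\sigma^2/\lambda$ there. For small $b_0$ and $E_0$ it follows that
\begin{equation}
a''(b)\ge c>0\quad\hbox{on}\quad |b|\le b_0 .\label{convex}
\end{equation}

\section{Weighted Pieces}

Parameters are real from now on. Give each image $V$ the weight $p_V=w_n/J_n$, evaluated on its piece, and put $A_n(W)=\sum_Vp_V$. These weights are multiplicative within a constant factor $C_0$. Call a curve {\em long} if its length is at least $\delta_0$.

Choose $N$ large, then $\delta_0$ small, then $\eta$ small. By (\ref{interp}), $A_N(W)\le1/(2C_0)$ for short $W$, while $A_j(W)\le C$ for all $W$ and $j\le N$. Therefore
\begin{equation}
A_{n+N}\le\tfrac12A_n+C\sum_{V\ \rm long}p_V.\label{rec}
\end{equation}
The last sum is at most $C\int w_n\,d\ell_W\le Ce^{nP}$. Reducing $\eta$ so that $e^{NP}\ge3/4$, we get
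\begin{equation}
A_n(W)\le Ce^{nP(a,b)}.\label{An}
\end{equation}
Reduce $\eta$ once more, so that $\eta\le1/6$ and $H(\ell_V)\ge c$ for all long $V$.

Now put $\beta=\eta/2$ and $a=a(b)$, with $b_0$ so small that $|a|,|b|\le\beta$. Then $P=0$, and $H$ is a positive functional invariant under $L_{a,b}$. On arcs $I\subset W$ define $\omega(I)=H(\ell_I)$. This is additive and at most $C|I|^{1-\gamma}$, so it extends to a nonatomic measure on $W$. For an arc inside an $n$-piece, invariance and positivity give
\begin{equation}
\omega(I)\asymp p_V\,H(\ell_{T^nI})\le Cp_V|T^nI|^{1-\gamma}.\label{omega}
\end{equation}
In particular a piece with a long image has $\omega$-measure $\asymp p_V$.

\medskip\noindent{\bf Lemma 4.} {\em For every curve and every $R\ge1$,
$$U(R)\equiv\sum_{n\ge0}\ \sum_{J_V\le R}p_VJ_V^\beta\le CR^\beta .$$
There is a constant $K$ such that, for long $W$ and all large $R$,
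$$\sum_{n\ge0}\ \sum_{V\ {\rm long},\ R/K<J_V\le R}p_V\ge c .$$}

\noindent{\em Proof.} Let $U_{\rm long}$ be the part of $U$ due to long images. The weights $p_VJ_V^\beta$ belong to the parameters $(a-\beta,b)$, and $J_V$ increases over any $N$ steps. The argument for (\ref{rec}) thus gives $U\le C+\frac12U+CU_{\rm long}$. Here $U$ is finite, since only $n\le C(1+\ln R)$ contribute. By (\ref{omega}) and the exponential growth of $J_n$,
$$U_{\rm long}(R)\le C\int\sum_{n:\,J_n\le CR}J_n^\beta\,d\omega\le CR^\beta .$$
This proves the first assertion.

For the second, classify the points of $W$ by the first step at which $J_V$ exceeds $R$. The one-step factor at that step is $J_1\ge cR/J_V$, where $V$ is the preceding image. Using (\ref{omega}), $|a|+\beta\le1/3$, and Fact 4,
$$c\le\omega(W)\le C\sum_n\sum_{J_V\le R}p_V\,(J_V/R)^\beta=CR^{-\beta}U(R).$$
Hence $U_{\rm long}(R)\ge cR^\beta$ for large $R$. Subtract $U_{\rm long}(R/K)\le C(R/K)^\beta$, with $K$ large. $\square$

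\section{Counting Boxes}

It is convenient to study the {\em repellor} $\mu^-=\iota_*\mu$, the weak limit of $T^{-n}_*\nu$. As $\iota$ is an isometry, $\mu^-$ and $\mu$ have the same dimensions. Write $\rho(B)=\mu^-(B)/\nu(B)$ for the coarse-grained density.

\medskip\noindent{\bf Lemma 5.} {\em If a $\delta$-box $B$ lies in an $n$-cell, $n\ge0$, and $x\in B$, then $\delta J_n(x)\le C$ and}
$$\big|\ln\rho(B)+E\Delta_n(x)\big|\le C+CE\,\big|\ln[\delta J_n(x)]\big| .$$

\noindent{\em Proof.} Let $\nu_B$ be $\nu$ conditioned on $B$, foliated by our parallel segments. Its density is $\asymp\delta^{-2}\cos\varphi$. Each curve has two ends, so $Z(\nu_B)$ is bounded by a constant times the integral of this density along $\partial B$ and along the strip boundaries in $B$. Thus
$$Z(\nu_B)\le C\delta^{-1}\Big(1+\sum k^{-2}\Big)\le C/\delta .$$
The map $T^n$ cuts none of these curves, so $Z(T^n_*\nu_B)\le C/(\delta J_n)$. Since lengths are bounded, $\delta J_n\le C$.

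By Fact 4 the family is proper after $j=C+C|\ln\delta J_n|$ more steps. During these steps $e^{-E\Delta}$ changes by a factor $e^{O(Ej)}$. From then on Lemma 3 applies, with $P(0,E)=0$ and $H\asymp1$. For all large $k$,
$$\frac{\nu(T^kB)}{\nu(B)}=\int e^{-E\Delta_k}\,d\nu_B=\exp\big[-E\Delta_n(x)+O(1)+O(Ej)\big].$$
With $n=0$, weak convergence gives $\mu^-(B)\le C\delta^{2-CE}$ for open boxes. Box boundaries therefore have measure zero, and we may let $k\to\infty$. $\square$

\medskip
Now put $b=qE$ and $a=a(b)$. Let $\rho(x)$ be the value of $\rho$ on the box of the partition that contains $x$. Since
$$\sum_B\mu^-(B)^q\asymp\delta^{2(q-1)}\int\rho^q\,d\nu ,$$
I must show that $\int\rho^q\,d\nu\asymp\delta^{-a}$. Constants may now depend on $q$, but exponents do not. When the box of $x$ lies in an $n$-cell, Lemma 5 gives
\begin{equation}
c\,(\delta J_n)^{C|b|}\le\frac{\rho(x)^q}{\delta^{-a}w_n(x)}\le C(\delta J_n)^{-C|b|},\label{point}
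\end{equation}
where I have used $|a|\le C|b|$. Take $b_0$ so small that this exponent satisfies $C|b|\le1/3-\beta$.

Let $W$ be a segment of the foliation, on which $\cos\varphi\asymp c_W$. A box containing $x\in W$ has $(r,\varphi)$-diameter at most $C\delta/c_W$. Put $\delta_W=C_*\delta/c_W$, with $C_*$ a large constant. Let $n(x)$ be the largest $n$ for which the $n$-piece extends $\delta_W$ on both sides of $x$, or zero if there is no such $n$. By Fact 2 the box of $x$ lies in an $n(x)$-cell.

{\em Upper bound.} If $n(x)=n$, then $T^nx$ is within $C\delta_WJ_V$ of an end of a 1-piece of $V$. Such a 1-piece has length at most $C/J_1$. By Fact 4 these points occupy a length at most
$$C\sum_{\rm 1\hbox{-}pieces}\min(\delta_WJ_V,\,1/J_1)\le C(\delta_WJ_V)^{1/3}$$
of $V$. From (\ref{point}) and Lemma 4,
$$\int\rho^q\,d\ell_W\le C\delta^{-a}c_W^{-1/3}\sum_n\sum_{\delta J_V\le C}p_V(\delta J_V)^\beta\le C\delta^{-a}c_W^{-1/3}.$$
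Integration over the foliation, with density $\cos\varphi$, produces the convergent series $\sum k^{-2}k^{2/3}$. Hence $\int\rho^q\,d\nu\le C\delta^{-a}$.

{\em Lower bound.} Take $W$ long and in the central strip. Apply the second part of Lemma 4 with $R=\epsilon_0/\delta$. If $\epsilon_0$ is a small enough constant, the middle third of each piece in that sum is farther than $\delta_W$ from its ends. There (\ref{point}) applies with $\delta J_n\asymp1$. The middle third thus contributes at least $c\delta^{-a}p_V$ to $\int\rho^q\,d\ell_W$.

Each point belongs to boundedly many of these pieces, because $J_n$ grows exponentially. So $\int\rho^q\,d\ell_W\ge c\delta^{-a}$, and integration over such $W$ gives the lower bound.

Finally, $\tau''=-E^2a''<0$ by (\ref{convex}). The dimension $D_q$ is the slope of a chord of $\tau$ from the point $(1,0)$, and so decreases strictly. This proves [1].

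\section{Local Dimensions}

Lemma 5 with $n=0$ confines all local dimensions to $[2-CE,2+CE]$. The values $\tau'(q)=2-Ea'(qE)$ cover $[2-cE,2+cE]$, by (\ref{convex}) and because $a'$ vanishes somewhere in $(0,E)$. Fix such a value $\alpha=\tau'(q)$. Then
$$q\alpha-\tau(q)=2+a-ba'(b).$$

The upper bound on $f(\alpha)$ is the usual covering argument. Suppose $x$ has local dimension $\alpha$, and let $\epsilon>0$. For every small dyadic $\delta$, some box $B$ of the partition within $C\delta$ of $x$ has $\mu^-(B)^q\ge\delta^{q\alpha+|q|\epsilon}$. (For $q\ge0$ take the heaviest nearby box, and for $q<0$ the box containing $x$.) By [1] there are at most $C\delta^{\tau(q)-q\alpha-|q|\epsilon}$ such boxes. Hence $f(\alpha)\le q\alpha-\tau(q)$.

For the lower bound take a long segment $W$ in the central strip, with its measure $\omega$. By (\ref{An}) and (\ref{omega}), for small $a_1,b_1$,
$$\int J_n^{-a_1}e^{-b_1\Delta_n}\,d\omega\le Ce^{nP(a+a_1,\,b+b_1)},\qquad \omega\{d_n<n^{-3}\}\le Cn^{-3(1-\gamma)} .$$
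Put $\lambda_b=-\partial_aP>0$ and $v_b=-\partial_bP$, evaluated at $(a,b)$. Then $a'(b)=-v_b/\lambda_b$. Chebyshev's inequality and the Borel--Cantelli lemma show that, for $\omega$-almost every $x$,
$$n^{-1}\ln J_n\to\lambda_b,\qquad n^{-1}\Delta_n\to v_b,\qquad d_n\ge n^{-3}\ \hbox{eventually}.$$

For such $x$ take $n=n(x)$ as in the previous section. Its definition gives $c\,d_{n+1}/J_{n+1}\le\delta\le C/J_n$. Therefore
$$\ln(1/\delta)=n\lambda_b+o(n),\qquad \ln(\delta J_n)=o(n).$$
Lemma 5, applied to the box centered at $x$, shows that the local dimension is
$$2+Ev_b/\lambda_b=2-Ea'(b)=\alpha .$$
The arc of radius $\delta$ about $x$ lies in one $n$-piece. Its $\omega$-measure is at most
$$Cp_V=e^{-n[(1+a)\lambda_b+bv_b]+o(n)}=\delta^{\,1+a-ba'+o(1)}.$$
By the mass distribution principle, the points of $W$ with local dimension $\alpha$ have Hausdorff dimension at least $1+a-ba'$. This holds on a set of parallel segments of positive measure. Marstrand's slicing inequality\cite{falconer} then adds one to the dimension, giving $f(\alpha)\ge2+a-ba'$. This proves [2].

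\section{Time Reversal and Weak Fields}

Put $\tilde J_n(x)=J_n(x)\cos\varphi(T^nx)$. Replacing $J_n$ by $\tilde J_n$ does not change $P$. Indeed $|V|\le C\cos\varphi$ and (\ref{An}) give
$$\int w_n\,[\cos\varphi(T^nx)]^{\pm a}\,d\nu\le Ce^{nP},$$
and the Cauchy--Schwarz inequality turns these two upper bounds into matching lower bounds.

Let $y=\iota T^nx$ be the start of the reversed trajectory. A $2\times2$ matrix obeys $\|A^{-1}\|=\|A\|/|\det A|$. Together with (\ref{jac}) this gives
$$\tilde J_n(y)=\tilde J_n(x)\,e^{E\Delta_n(x)},\qquad \Delta_n(y)=-\Delta_n(x),\qquad d\nu(y)=e^{-E\Delta_n(x)}d\nu(x).$$
Changing variables in the integral for the pressure,
\begin{equation}
P(a,b)=P\big(a,\,(1+a)E-b\big).\label{sym}
\end{equation}

Set $t(q)=\tau(q)-(q-1)=q-1-a(qE)$, and $q^*=-t(q)$. By (\ref{sym}) and the uniqueness of the root, $a(q^*E)=a(qE)$. Consequently
$$t(q^*)=-q,\qquad t'(q^*)\,t'(q)=1 .$$
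With $\zeta=t'(q)$, part [2] reads $f(1+\zeta)-1=q\zeta-t(q)$. At $q^*$ it reads $f(1+1/\zeta)-1=q-t(q)/\zeta$. This proves [3].

For [4] write $a(b)=b(b-E)\kappa(b)$, so that
$$2-D_q=qE^2\kappa(qE).$$
The function $\kappa$ is analytic and uniformly bounded. It is a second divided difference of $a$, and so equals $a''/2$ at an intermediate point. Hence $\kappa\ge c$, and $\kappa(qE)\to\sigma^2/2\lambda$ for fixed $q$ as $E\to0$. This is the second formula of [4].

The relation $t'(0)t'(1)=1$ says that
$$[1+E^2\kappa(0)]\,[1-E^2\kappa(E)]=1 .$$
Thus $\kappa(0)-\kappa(E)=O(E^2)$, and $\kappa'=O(E)$ somewhere in $(0,E)$. As $\kappa''$ is bounded, $\kappa(b)-\kappa(E)=O(b^2+E^2)$. This gives the first formula and completes the proof of the Theorem.

\section{Lessons and Remaining Gaps}

The description suggested by the simulations is correct. The weak-field steady state has a continuum of local dimensions. Their spread is of order $E$, much larger than the $E^2$ loss of information dimension. To leading order a single transport coefficient and a single Lyapunov exponent fix every $D_q$. The correlation dimension $D_2$, for instance, loses {\em twice} as much as $D_1$, with a relative error of order $E^2$.

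Three things are not proved here. The threshold $E_0$ is not explicit, so the Theorem says nothing about the strong fields used in most published plots. Orders $q$ beyond $b_0/E$, and with them the two ends of the spectrum, are not covered. And the decrease of dimension with increasing field is obtained only in the asymptotic form [4], not as a monotonicity statement.

\section{Acknowledgments}

Several tools are borrowed. Lemma 1 adapts Sinai's reduction to one-sided potentials\cite{sinai}. The families of curves and the coupling idea come from the work of Young, Dolgopyat, and Chernov, as presented in Reference \onlinecite{cm}. Atomic norms for transfer operators were developed by Arbieto and Smania\cite{as}. The pressure equation for $\tau$ follows the pattern of the smooth theory\cite{pw}. Relation [3] has the form of Mandelbrot and Riedi's formula for inverse measures\cite{mr}.

\end{document}
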